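\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathrm{I}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}

\title[A two-point deficit estimate]{A two-point deficit estimate for the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Indrei and Kim on $L^1$--stability of the Gaussian logarithmic Sobolev inequality under a second moment bound. It consists of the semigroup proof of the inequality and two applications of Cauchy--Schwarz. The argument works in every dimension and gives the optimal exponent, with explicit constants, in $L^1$, $W^{1,1}$, and $W_1$.
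\end{abstract}
\maketitle

\section{Introduction}

Let $d\gamma=(2\pi)^{-\frac n2}e^{-\frac{|x|^2}{2}}dx$ on $\R^n$. Throughout, $fd\gamma$ denotes a probability measure with $\sqrt f\in W^{1,2}(\R^n,d\gamma)$. Its Fisher information and relative entropy are
\[
\I(f)=\int\frac{|\nabla f|^2}{f}\,d\gamma=4\int|\nabla\sqrt f|^2d\gamma,
\qquad
\H(f)=\int f\log f\,d\gamma .
\]
The logarithmic Sobolev inequality (LSI) \cite{Gross} asserts that the deficit
\[
\delta(f)=\frac12\I(f)-\H(f)
\]
is nonnegative. By a theorem of Carlen \cite{Carlen}, it vanishes exactly for the functions $e^{b\cdot x-|b|^2/2}$, $b\in\R^n$. Among these only $f=1$ is centered, meaning that $\int xf\,d\gamma=0$.

The stability problem asks how close a centered measure with small deficit must be to $\gamma$. Early answers assumed bounds on $D^2\log f$ \cite{IM}, a second moment at most $n$ \cite{BGRS}, or a Poincar\'e inequality \cite{FIL}; see \cite{BDS} for a survey. Let $\cP_2^M(\R^n)$ be the set of probability measures $\mu$ with $m_2(\mu)=\int|x|^2d\mu\le M$. The main theorem of Indrei and Kim \cite[Theorem 1.1]{IK} is that, for $n=1$ and $M\geq 1$, every centered $fd\gamma\in\cP_2^M(\R)$ satisfies
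\begin{equation}\label{eq:IK}
\norm{f-1}_{L^1(d\gamma)}\le C_M\,\delta^{\frac14}(f).
\end{equation}
The purpose of this note is to prove \eqref{eq:IK} by an elementary computation, which gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $fd\gamma\in\cP_2^M(\R^n)$ be centered. Then
\begin{equation}\label{eq:main}
\norm{f-1}_{L^1(d\gamma)}
\le\sqrt{\frac\pi2}\,\norm{\nabla f}_{L^1(d\gamma)}
\le\sqrt{\pi(M+4)}\;\delta^{\frac12}(f).
\end{equation}
In particular, \eqref{eq:IK} holds in every dimension with $C_M=(4\pi(M+4))^{\frac14}$.
\end{theorem}

The proof of \eqref{eq:IK} in \cite{IK} uses a remainder term in the transport proof of LSI \cite{CE02}, the fact that on the line the Brenier map is also optimal for the Kantorovich--Rubinstein distance $W_1$, and the estimate $\delta(f)\ge C(n,M)\min\{W_1,W_1^4\}$ \cite[Theorem 1.5]{IK}. That estimate in turn rests on the HWI inequality and on a stability theorem for Talagrand's inequality \cite{CE17,FIL}. None of these is used here. Instead, an improvement of the $W_1$ estimate comes out as a consequence.

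\begin{corollary}\label{cor:W1}
Let $fd\gamma\in\cP_2^M(\R^n)$ be centered. Then
\[
\delta(f)\ge\frac{W_1^2(fd\gamma,d\gamma)}{2(M+4)}.
\]
\end{corollary}

Two other routes to $L^1$--stability have appeared since \cite{IK}. Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL} bound the $L^2$ distance from $\sqrt f$ to the family of optimizers by a universal multiple of $\delta^{1/2}(f)$. They combine a fine analysis near the optimizers with a global reduction to that case. Krist\'aly and P\^irvuceanu \cite{KP} and, with the optimal exponent, Machado and Ramos \cite{MR} deduce $L^1$ estimates from stability theorems for the Pr\'ekopa--Leindler inequality. These results concern the distance to the whole family of optimizers and need no moment bound, and we do not recover them. The exponent $\frac12$ for $\norm{f-1}_{L^1(d\gamma)}$ can be derived from \cite{DEFFL}, so for that norm the contribution here is the proof.

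The gradient bound in \eqref{eq:main} and Corollary \ref{cor:W1} appear to be new. Indrei \cite{Indrei} obtained $W^{1,1}$--stability on $\cP_2^M(\R)$ with modulus $\delta^{1/4}+\delta^{3/4}$ and left the higher dimensional case open. The same paper suggests the quadratic $W_1$ estimate on $\cP_2^M(\R^n)$ and proves it under an exponential moment condition.

Theorem \ref{thm:main} follows by Cauchy--Schwarz from the next inequality, which requires neither centering nor a moment bound. The optimizers are the densities for which $\nabla f/f$ is constant, and the inequality says that the deficit controls the oscillation of this vector field.

\begin{theorem}\label{thm:two}
Let $d\mu=fd\gamma$ and let $v=\nabla f/f$, which is defined $\mu$-a.e. Then
\begin{equation}\label{eq:two}
\delta(f)\ge\iint\frac{|v(x)-v(y)|^2}{8+|x-y|^2}\,d\mu(x)\,d\mu(y).
\end{equation}
\end{theorem}

The method starts from the semigroup proof of LSI \cite{BE,Ledoux}, in which the discarded term is a conditional variance of $v$. This description of the deficit is known. It is the basis, in the language of the F\"ollmer process, of the work of Eldan, Lehec, and Shenfeld \cite{ELS}, and Ledoux, Nourdin, and Peccati \cite{LNP} use a related formula involving conditional covariances. The step added here is to write the variance as an integral over pairs of points and to bound the resulting kernel from below by the squared Hellinger affinity of two Gaussians, which does not depend on $f$. Bounding estimation errors by this affinity is a classical idea in statistics (see, e.g., \cite{LeCam}). The passage from $\nabla f$ to $f-1$ by the $L^1$ Poincar\'e inequality is the same as in \cite{IK}.

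\section{Preliminaries}

The facts in this section are standard (see \cite{BGL}). Their proofs are included for completeness.

\subsection{Regular densities}\label{sec:reg}
Call $f$ \emph{regular} if it is smooth, positive, and constant outside a compact set. For any $f$ there are regular probability densities $f_k$ with $\sqrt{f_k}\to\sqrt f$ in $W^{1,2}(\R^n,d\gamma)$: cut off $\sqrt f$, mollify, add a small positive constant, and normalize. Then $\I(f_k)\to\I(f)$. Since $\nabla f=2\sqrt f\,\nabla\sqrt f$, we also have $f_k\to f$ and $\nabla f_k\to\nabla f$ in $L^1(d\gamma)$ and, after passing to a subsequence, almost everywhere.

\subsection{The Ornstein--Uhlenbeck semigroup}
For $t>0$, let
\[
p_t(x,z)=(1-e^{-2t})^{-\frac n2}\exp\Big(\frac{|z|^2}{2}-\frac{|z-e^{-t}x|^2}{2(1-e^{-2t})}\Big).
\]
This kernel is symmetric in $(x,z)$, and $p_t(x,z)\,d\gamma(z)$ is the Gaussian measure with mean $e^{-t}x$ and covariance $(1-e^{-2t})\mathrm{Id}$. The identity $|z-a|^2+|z-b|^2=2|z-\frac{a+b}2|^2+\frac12|a-b|^2$, with $a=e^{-t}x$ and $b=e^{-t}y$, gives
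\begin{equation}\label{eq:aff}
\int\sqrt{p_t(x,z)p_t(y,z)}\,d\gamma(z)=\exp\Big(-\frac{|x-y|^2}{8(e^{2t}-1)}\Big).
\end{equation}
The semigroup
\[
P_tg(z)=\int g(x)p_t(x,z)\,d\gamma(x)=\int g\big(e^{-t}z+\sqrt{1-e^{-2t}}\,w\big)\,d\gamma(w)
\]
preserves integrals with respect to $\gamma$ and has generator $L=\Delta-x\cdot\nabla$.

Let $f$ be regular. Then $\nabla P_tf=e^{-t}P_t(\nabla f)$. Moreover, $P_tf$ has bounded derivatives, stays between two positive constants, and tends pointwise to $1$ as $t\to\infty$. Integration by parts gives $\frac{d}{dt}\H(P_tf)=\int(1+\log P_tf)LP_tf\,d\gamma=-\I(P_tf)$, and hence de Bruijn's identity
\begin{equation}\label{eq:dB}
\H(f)=\int_0^\infty\I(P_tf)\,dt.
\end{equation}

\subsection{Two gradient inequalities}
For probability measures with finite first moments, $W_1(\mu,\nu)$ is the supremum of $\int\varphi\,(d\mu-d\nu)$ over bounded $1$-Lipschitz functions $\varphi$. We need the Gaussian $L^1$ Poincar\'e inequality \cite{Pisier} and, for Corollary \ref{cor:W1}, its analogue for $W_1$:
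\begin{equation}\label{eq:P}
\norm{f-1}_{L^1(d\gamma)}\le\sqrt{\frac\pi2}\,\norm{\nabla f}_{L^1(d\gamma)},
\qquad
W_1(fd\gamma,d\gamma)\le\norm{\nabla f}_{L^1(d\gamma)}.
\end{equation}
To see these, note that for regular $f$ and bounded measurable $\varphi$,
\[
\int\varphi\,(f-1)\,d\gamma
=-\int_0^\infty\!\!\int\varphi\,P_tLf\,d\gamma\,dt
=\int_0^\infty\!\!\int\nabla P_t\varphi\cdot\nabla f\,d\gamma\,dt .
\]
If $|\varphi|\le1$, differentiating the kernel gives
\[
|\nabla P_t\varphi(z)|=\frac{1}{\sqrt{e^{2t}-1}}\Big|\int w\,\varphi\big(e^{-t}z+\sqrt{1-e^{-2t}}\,w\big)d\gamma(w)\Big|
\le\frac{\sqrt{2/\pi}}{\sqrt{e^{2t}-1}},
\]
and the right side has integral $\sqrt{\pi/2}$ over $(0,\infty)$. If $\varphi$ is $1$-Lipschitz, then $|\nabla P_t\varphi|\le e^{-t}$, which has integral $1$. The resulting bounds on $\int\varphi\,(f-1)\,d\gamma$ extend to all $f$ by \S\ref{sec:reg}, and taking suprema over $\varphi$ gives \eqref{eq:P}.

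\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\mu=fd\gamma$ and $v=\nabla f/f$. Both $\nabla f$ and $xf$ belong to $L^1(d\gamma)$, so integration by parts and the centering give
\[
\int v\,d\mu=\int\nabla f\,d\gamma=\int xf\,d\gamma=0 .
\]
The centering also gives $\iint|x-y|^2d\mu(x)\,d\mu(y)=2m_2(\mu)\le2M$. By Cauchy--Schwarz and Theorem \ref{thm:two}, which is proved below,
\begin{align*}
\norm{\nabla f}_{L^1(d\gamma)}
=\int\Big|v-\int v\,d\mu\Big|\,d\mu
&\le\iint|v(x)-v(y)|\,d\mu(x)\,d\mu(y)\\
&\le\Big(\iint\big(8+|x-y|^2\big)\,d\mu(x)\,d\mu(y)\Big)^{\frac12}\delta^{\frac12}(f)\\
&\le\sqrt{8+2M}\;\delta^{\frac12}(f).
\end{align*}
Together with \eqref{eq:P}, this is \eqref{eq:main}. Since $\norm{f-1}_{L^1(d\gamma)}\le2$, we also obtain $\norm{f-1}_{L^1(d\gamma)}^2\le2\sqrt{\pi(M+4)}\,\delta^{1/2}(f)$, which is \eqref{eq:IK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W1}]
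Combine the gradient bound in \eqref{eq:main} with the second inequality in \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose first that $f$ is regular. For $t>0$ and $z\in\R^n$, expanding the square gives
\[
\frac12\iint|v(x)-v(y)|^2\,\frac{p_t(x,z)p_t(y,z)}{P_tf(z)}\,d\mu(x)\,d\mu(y)
=P_t(f|v|^2)(z)-\frac{|P_t(fv)(z)|^2}{P_tf(z)}.
\]
Since $P_t(fv)=P_t(\nabla f)=e^t\nabla P_tf$, the right side has integral $\I(f)-e^{2t}\I(P_tf)$ with respect to $d\gamma(z)$. Multiply by $e^{-2t}$, integrate in $t$, and use \eqref{eq:dB} and Tonelli's theorem to obtain
\begin{equation}\label{eq:id}
\delta(f)=\frac12\iint|v(x)-v(y)|^2\Big(\int_0^\infty e^{-2t}K_t(x,y)\,dt\Big)d\mu(x)\,d\mu(y),
\end{equation}
where
\[
K_t(x,y)=\int\frac{p_t(x,z)p_t(y,z)}{P_tf(z)}\,d\gamma(z).
\]
Because $\int P_tf\,d\gamma=1$, Cauchy--Schwarz and \eqref{eq:aff} give a lower bound independent of $f$:
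\[
K_t(x,y)\ge\Big(\int\sqrt{p_t(x,z)p_t(y,z)}\,d\gamma(z)\Big)^2
=\exp\Big(-\frac{|x-y|^2}{4(e^{2t}-1)}\Big).
\]
Substitute $r=(e^{2t}-1)^{-1}$, so that $e^{-2t}=\frac r{1+r}$, and use $1+r\le e^r$:
\[
\int_0^\infty e^{-2t}K_t(x,y)\,dt
\ge\frac12\int_0^\infty\frac{e^{-r|x-y|^2/4}}{(1+r)^2}\,dr
\ge\frac12\int_0^\infty e^{-r(2+|x-y|^2/4)}\,dr
=\frac{2}{8+|x-y|^2}.
\]
Inserting this in \eqref{eq:id} proves \eqref{eq:two} for regular $f$.

For general $f$, take $f_k$ as in \S\ref{sec:reg} and write $\mathrm R(f)$ for the right side of \eqref{eq:two}. We have shown that $\H(f_k)+\mathrm R(f_k)\le\frac12\I(f_k)$. Now $f_k\to f$ a.e., $\nabla f_k/f_k\to v$ a.e.\ on $\{f>0\}$, and $f_k\log f_k\ge-1/e$. Fatou's lemma therefore applies to both terms on the left and gives $\H(f)+\mathrm R(f)\le\frac12\I(f)$.
\end{proof}

\begin{remark}
For $M\geq n$, the exponents in \eqref{eq:main} and Corollary \ref{cor:W1} are optimal, as the usual Gaussian examples show (cf.\ \cite{Indrei}). For $\varepsilon>0$, the density $f=\sqrt{1+\varepsilon}\,e^{-\varepsilon x_1^2/2}$ defines a centered measure in $\cP_2^n(\R^n)$, and
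\[
\delta(f)=\frac{\varepsilon-\log(1+\varepsilon)}2\le\frac{\varepsilon^2}4 .
\]
Both $\norm{f-1}_{L^1(d\gamma)}$ and $W_1(fd\gamma,d\gamma)$ are at least
\[
\int(f-1)\cos x_1\,d\gamma=e^{-\frac1{2(1+\varepsilon)}}-e^{-\frac12}=\frac{\varepsilon}{2\sqrt e}+O(\varepsilon^2).
\]
\end{remark}

\begin{remark}
Kim \cite{Kim} showed that the constant in a $W_1$ estimate must depend on $M$. For fixed $n$, the dependence in Corollary \ref{cor:W1} has the right order as $M\to\infty$. To see this, take a Gaussian mixture as in \cite{ELS}, namely $f=e^{-a^2/2}\cosh(ax_1)$ with $a>1$. It is centered, with second moment $n+a^2$. We have
\[
\I(f)\le a^2,\qquad \log f\ge a|x_1|-\frac{a^2}2-\log2,\qquad \int|x_1|f\,d\gamma\ge a.
\]
Hence $\delta(f)\le\log2$, while $W_1(fd\gamma,d\gamma)\ge\int|x_1|(f-1)\,d\gamma\ge a-1$.
\end{remark}

\end{document}
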